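\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\rmd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Fidelity saturation in elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distortion of ultrasound under a temperature change measures a fidelity
amplitude. Gorin, Seligman and Weaver [Phys. Rev. E {\bf 73}, 015202 (2006)]
fitted it with random matrix theory even for a perfect cuboid, and asked
whether that description is justified. We answer this question at high
frequency, below the Heisenberg time, starting from the elastic wave equation.
In the limit where random matrix theory gives unbounded linear growth, the
distortion of an aluminum cuboid saturates at $0.562$. This value is obtained
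in closed form. It is independent of the side lengths and of the perturbation
strength. For numbers of reflections growing almost as the cube root of the
frequency, we prove that the distortion stays bounded, and that it starts
quadratically in time. Scattering fidelity and standard fidelity are shown to
differ, depending on the source.
\end{abstract}

\maketitle

Lobkis and Weaver (LW)~\cite{LW03,LW08} compared the ultrasonic codas of
aluminum blocks at two temperatures. The loss of correlation that remains
after an optimal stretch of the time axis defines the ``distortion''. Gorin,
Seligman and Weaver (GSW)~\cite{GSW} identified it with minus the logarithm of
a scattering fidelity~\cite{SSGS}, and fitted it with the random matrix theory
(RMT) of the fidelity amplitude~\cite{GPS,SS}. The fit also succeeded for a
cuboid, the ``rectangle'', whose spectrum shows RMT statistics~\cite{Schaadt}.
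There, however, it needed a distortion coefficient $2.7$ times the predicted
one. GSW left open whether the rays in this body are ergodic, whether its
scattering fidelity equals the standard one, and whether RMT applies to it.

The later work closest to ours is that of Ortega, Stringlo and
Gorin~\cite{OSG}. Following coda wave interferometry~\cite{Snieder}, they
studied the time $t_P$ that a ray spends as a dilatational (P) rather than a
shear (S) wave. Their Monte Carlo simulation, which neglects interference
between paths, gave a variance of $t_P$ growing as $t^2$ for the cuboid, and
an energy partition depending on the initial state. They related the variance
to the distortion by a Gaussian approximation, in which the distortion grows
without bound. Earlier, Biswas~\cite{Biswas} had classified the rays in the
two-dimensional square, noting that some never convert. Shear rays that do not
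convert also obstruct thermoelastic damping~\cite{LZ}. The importance of
interference between split rays that meet again was shown, for scalar waves,
in~\cite{JSS}.

Here we derive the high-frequency fidelity of the cuboid from the wave
equation, with interference included and without a statistical assumption or
a fit parameter. A fraction $w$ of the wave field, $57\%$ for aluminum, is
only stretched in time by the temperature change. We prove that the remainder
dephases completely from it. The distortion of an aluminum cuboid therefore
tends to $-\ln w$. We also obtain bounds for times that diverge with the
frequency, and these exclude the RMT form for any choice of the perturbation
strength. Our results do not reach the Heisenberg time, nor the time range of
the existing data. We return to this point at the end.

\paragraph*{Scattering fidelity}
Consider a lossless isotropic body $B$ with a traction-free surface. We choose
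units in which its size is of order one and $c_s=1$. We assume
$q=c_p/c_s>\sqrt2$, {\it i.e.} a positive Poisson ratio. The frequency
operator $\Omega\ge0$ is defined on displacement fields $u\in H^1(B)$ by
\begin{align}
\|\Omega u\|^2&=\int_B \left[\,2|\mathsf{e}(u)|^2+(q^2-2)|\dv u|^2\right]
\nonumber\\
&\ge (q^2-4/3)\,\|\dv u\|^2 ,
\label{form}
\end{align}
where $\mathsf{e}(u)$ is the strain. A temperature change rescales the units
of length and time, which the stretch removes. Its only other effect is to
replace $q$ by $q'=q(1+\delta)$, and $\Omega$ by $\Omega'$. We take
$\delta>0$.

A frequency band around $1/h$ is selected by a filter $\phi(y)$, $y=h\omega$,
which is real, smooth and compactly supported in $y>0$. Brackets
$\la\ldots\ra$ around a function of $y$ denote the average with weight
$y^2\phi^2(y)$. We scale $h$ such that $\la y^2\ra=1$. With
$\rho=\phi^2(h\Omega)/Z$, $\tr\rho=1$, and the echo operator
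$E=e^{i\Omega t}e^{-i\Omega' t}$, the correlation at stretch $\eps$ and the
distortion are
\begin{equation}
X(\eps)={\rm Re}\;\tr\!\left[\rho\, e^{i\eps\Omega t}E\right],\qquad
D=-\ln X_{\max}.
\label{Xdef}
\end{equation}
The maximum is taken over $|\eps|\le2\delta$. This range contains the values
$0$ and $\delta$ that belong to pure S and pure P waves. Any larger fixed
multiple of $\delta$ would do as well. Equation~(\ref{Xdef}) is built from the
standard fidelity amplitude of the band. The scattering fidelity for specific
sources is treated further below.

The RMT expression used by GSW is
\begin{equation}
D=\lambda_0^2\left[\frac{x}{2}+x^2-\int_0^x\!\rmd x'\!\int_0^{x'}\!\rmd x''\,
b_2(x'')\right],
\label{rmt}
\end{equation}
with $x=t/t_H$, the Heisenberg time $t_H\propto h^{-2}$, and the two-point
form factor $b_2$. For $t\ll t_H$ it is linear in $t$. With the strength
$\lambda_0$ estimated by LW, it then becomes $D\propto\Lambda^2t$, where
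$\Lambda=\delta/h$. This golden rule regime is isolated by the limit $h\to0$
at fixed $\Lambda$ and $t$.

We shall use three standard facts. First, disturbances travel at speed at most
$q$. Second, by Weyl's law~\cite{Weyl} the number of modes below $\omega$ is
asymptotic to $V(2+q^{-3})\omega^3/6\pi^2$, where $V$ is the volume. The share
of P waves in this count is $p=1/(2q^3+1)$~\cite{Weaver82}. Third, we need the
reflection of plane waves at a free plane~\cite{Graff}. The frequency and the
tangential wave vector, of length $\xi$, are conserved. We refer reflected
polarizations to the mirror images of the incident ones. The shear component
parallel to the plane (SH) then has reflection coefficient one. The
flux-normalized amplitudes of the P wave and of the other shear component (SV)
obey
\begin{equation}
\begin{pmatrix}P_{\rm out}\\ V_{\rm out}\end{pmatrix}=
\begin{pmatrix}-r&\bar r\\ \bar r&r\end{pmatrix}
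\begin{pmatrix}P_{\rm in}\\ V_{\rm in}\end{pmatrix},\qquad r^2+\bar r^2=1,
\label{node}
\end{equation}
where
\begin{equation}
r=\frac{(k_S^2-\xi^2)^2-4\xi^2k_Sk_P}{(k_S^2-\xi^2)^2+4\xi^2k_Sk_P}
\label{refl}
\end{equation}
and $k_S$, $k_P$ are the normal wave numbers. For $\xi>\omega/q$ the P wave is
evanescent. The SV wave is then totally reflected, with a coefficient $r$ of
modulus one, and $r\neq1$ except at grazing incidence.

\paragraph*{Rectangle}
Let $B$ have sides $L_1,L_2,L_3$. We unfold the rays by mirror reflections, so
that they cross the planes $x_i\in L_i\mathbb{Z}$, the $i$-faces, with
positive velocity components. An S ray of direction $n$ can convert at an
$i$-face only if $|n_i|>n_c=\sqrt{1-q^{-2}}$. Since $n_c^2>1/2$, these three
conditions exclude one another. Each holds on a fraction $1-n_c$ of the
sphere. The S rays with all $|n_i|<n_c$ form an invariant set $\cN$ on which
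no conversion occurs. Its share in Weyl's law is
\begin{equation}
w=\frac{2q^3}{2q^3+1}\left(3\sqrt{1-q^{-2}}-2\right).
\label{wdef}
\end{equation}
The other rays form families. A family contains a P wave with wave vector $k$
and three shear waves S$_i$, whose wave vectors are obtained by replacing
$k_i$ with
\begin{equation}
\kappa_i=\sqrt{k_i^2+(q^2-1)|k|^2}.
\end{equation}
The wave S$_i$ couples to P at the $i$-faces and is totally reflected at the
others. This is the three-dimensional version of the classification
in~\cite{Biswas}, and it shows that the rays are not ergodic.

Our first result concerns the golden rule limit. For fixed $t$, $\Lambda>0$
and $\zeta=\eps t/h$,
\begin{equation}
\lim_{h\to0}X=\int\rmd\mu_t(t_P)\,\la\cos y(\Lambda t_P-\zeta)\ra ,
\label{law}
\end{equation}
uniformly in $|\zeta|\le2\Lambda t$. This has the form assumed in coda wave
interferometry~\cite{Snieder}, but the probability measure $\mu_t$,
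constructed below, includes the interference of paths. We shall prove that,
for every $M$,
\begin{equation}
\mu_t(\{0\})\ge w,\qquad \lim_{t\to\infty}\mu_t([0,M])=w .
\label{escape}
\end{equation}
As a consequence, for all side lengths and all $\Lambda>0$,
\begin{align}
\lim_{t\to\infty}\lim_{h\to0}X(0)&=w ,\label{plateau0}\\
\lim_{t\to\infty}\lim_{h\to0}D&=-\ln w\qquad\text{if } w\ge1/2 .
\label{plateau}
\end{align}
The condition $w\ge1/2$ holds for $q\ge1.88$. For smaller $q$,
Eq.~(\ref{plateau0}) makes $-\ln w$ an asymptotic upper bound. In contrast to
the fidelity freeze of~\cite{PZ}, the height of this plateau does not depend
on the perturbation strength.

Our second result allows $t$ to grow with the frequency. Let $h\to0$ with
$1\le t\le h^{-a}$, for any fixed $0<a<1/3$. If $\delta t\to0$, then
\begin{equation}
X_{\max}\ge 2w-1-o(1),
\label{floor}
\end{equation}
however large $\Lambda^2t$ may be. If $s=\Lambda t$ is fixed and
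$\Gamma\la y^3\ra s\le1$, where $\Gamma=2q^2/(q^2-4/3)$, then up to terms
$o(1)$
\begin{equation}
\frac{w\,p^2s^2}{2(1-w)}\left(1-\Gamma\la y^3\ra s\right)^2
\le 1-X_{\max}\le\Gamma p\,s^2 .
\label{quad}
\end{equation}
For small $s$, dividing $t$ by a large number $M$ thus reduces $D$ by a factor
of order $M^2$. Equation~(\ref{rmt}) gives the factor $M$, whatever the value
of $\lambda_0$.

For aluminum, $q=637/316$~\cite{GSW}. This gives $p=0.0575$, $w=0.570$ and
$-\ln w=0.562$. Equation~(\ref{floor}) gives $D\le1.97$, and the lower bound
in Eq.~(\ref{quad}) starts as $2.2\times10^{-3}s^2$. We now derive these
statements.

\paragraph*{Wave packets}
Put $\sigma=h^{1/3}$ and $\ell=h^{a'}$, with $\max(a,1/5)<a'<1/3$. Let $G$ be
smooth, supported in the unit ball and normalized in $L^2$. Let
$\hat e_\alpha(k)$ be one longitudinal and two transverse orthonormal vectors,
which depend smoothly on the direction of $k$ in each open octant. For
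$z=(x_0,k_0,\alpha)$ we define
\begin{equation}
\psi_z=\Big(\frac{\sigma}{2\pi}\Big)^{3/2}\!\!\int\!\rmd^3k\,
G(\sigma(k-k_0))\,\hat e_\alpha(k)\,e^{ik\cdot(x-x_0)} .
\label{packet}
\end{equation}
With the measure $\sum_\alpha\rmd^3x_0\,\rmd^3k_0/(2\pi)^3$, these states
resolve the identity in free space, and so do their restrictions to $B$.
Limits $h\to0$ are taken at fixed $x_0$ and $hk_0$. We call a term negligible
if it is smaller than every power of $h$.

A path $\gamma$ is one branch of the ray that starts at $z$. Let it have
reflection points $x_1,\ldots,x_n$. Its packet $\psi_\gamma(x,t)$ is obtained
from Eq.~(\ref{packet}) by applying the product $M_\gamma(k)$ of the
displacement reflection matrices to $\hat e_\alpha$, and by using the phase
\begin{equation}
\Phi_\gamma=\sum_{m=0}^{n}k^{(m)}\cdot(x_{m+1}-x_m)-\omega t,
\quad x_{n+1}=x .
\label{phase}
\end{equation}
Here $\omega$ and the wave vectors $k^{(m)}$ of the legs follow from
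$k^{(0)}=k$ by Snell's law. We claim that
\begin{equation}
e^{-i\Omega t}\psi_z=\sum_\gamma\psi_\gamma ,
\label{prop}
\end{equation}
with a negligible error in $L^2(B)$, in two cases.

(A) The time $t$ is fixed, and $z$ lies outside a null set. The finitely many
paths then avoid edges, grazing and critical incidence, and a reflection at
time $t$. The same holds uniformly for nearby values of $q$.

(B) We have $t\le h^{-a}$ and $z\in\cN$, with a direction in a fixed compact
set on which $0<|n_i|<n_c$. The single path stays at distance $K\ell$ or more
from the edges, and its end points lie at least that far from the faces. Here
$K$ is a large constant.

To prove Eq.~(\ref{prop}), we first localize the packets. The phase is
stationary at $k_0$ when $x$ is the position $x_\gamma(t)$ of the ray. We use
$\sigma$ times the deviation of $k^{(n)}$ from its central value as
integration variable. The derivatives of the nonlinear part of the phase are
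$O(ht/\sigma^2)=O(1)$. In case (B), $M_\gamma$ is a product of $O(t)$ unitary
matrices, and each derivative costs a factor $O(ht/\sigma)$. In case (A) its
derivatives are bounded as well. Hence $\psi_\gamma$ is the Fourier transform
of a compactly supported function with bounded derivatives, and for every $j$
\begin{equation}
|\psi_\gamma|\le C_j\,\sigma^{-3/2}\left(1+|x-x_\gamma(t)|/\sigma\right)^{-j}.
\label{local}
\end{equation}
It is negligible beyond a distance $\ell$ from the ray.

Near one face, we superpose the exact plane wave solutions of the half space
with the amplitudes of the incident packet. The result $\Psi(t)$ consists of
the incident and outgoing packets, and possibly an evanescent part. The latter
obeys Eq.~(\ref{local}) along the face and decays exponentially on the scale
$h$ below it. The half-space solution with initial displacement $\Psi(t)$ and
zero velocity is $[\Psi(t+\tau)+\Psi(t-\tau)]/2$. Suppose that a ball of
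radius $(2+2q)\ell$ around the ray meets no other face. The finite speed of
propagation then gives, in $B$,
\begin{equation}
\cos(\Omega\tau)\Psi(t)=\tfrac12\left[\Psi(t+\tau)+\Psi(t-\tau)\right]
\label{cos}
\end{equation}
for $|\tau|\le2\ell$, with negligible error.

Let $F$ be smooth with compact support in $y>0$, and let $0\le\tau_0\le\ell$.
The Fourier transform of the even function $F(h|\omega|)e^{-i|\omega|\tau_0}$
is negligible for $|\tau|>2\ell$. Integrating Eq.~(\ref{cos}) against it shows
that $F(h\Omega)e^{-i\Omega\tau_0}$ multiplies each plane wave in $\Psi(t)$ by
$F(h\omega)e^{-i\omega\tau_0}$. If $F=1$ on the frequencies present, the case
$\tau_0=0$ shows that $F(h\Omega)$ may be dropped. Thus
$e^{-i\Omega\tau_0}\Psi(t)=\Psi(t+\tau_0)$. Away from all faces, the same
argument applies to the free packet.

In case (B), for large $K$, the ball never meets two faces. The packet
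therefore leaves one face before it approaches the next, and at that moment
the free and the half-space solutions agree in $B$. In case (A) the ball may
be given a small fixed radius, so that it contains both outgoing packets until
they have left the face. The errors of the $O(t/\ell)$ steps remain
negligible, which proves Eq.~(\ref{prop}). We have also shown that
\begin{equation}
F(h\Omega)\psi_z=F(y)\psi_z+o(1),\qquad y=h\omega(k_0),
\label{filter}
\end{equation}
for almost every $z$ with $x_0$ inside $B$.

Traces can now be evaluated. Let $m$ be the probability measure under which
$x_0$ is uniform in $B$, the direction is isotropic, the packet is of type P
with probability $p$, and $y$ has weight $y^2\phi^2$. These variables are
independent, and $m(\cN)=w$. Uniformly for operators $W$ of bounded norm,
\begin{equation}
\tr\rho W=\int\rmd m(z)\,\la\psi_z|W|\psi_z\ra+o(1).
\label{trace}
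\end{equation}
Indeed, $Z\,\tr\rho W$ is the phase space integral of
$\la\phi\psi_z|W|\phi\psi_z\ra$, with $\phi=\phi(h\Omega)$. On the region
$x_0\in B$, $y\in{\rm supp}\,\phi$, we use Eq.~(\ref{filter}) and dominated
convergence. For $W=1$, this region contributes $Z(1+o(1))$ by Weyl's law. The
integral of $\|\phi\psi_z\|^2$ over its complement is therefore $o(Z)$, and it
bounds the remainder for any $W$. In this way surface and edge waves are
accounted for without being constructed.

\paragraph*{Travel times}
On $\cN$, a change of $q$ alters neither the ray nor the phase $\Phi_\gamma$.
It changes each of the $O(t)$ unitary factors of $M_\gamma$ by $O(\delta)$.
Hence $\|(E-1)\psi_z\|=O(\delta t)+o(1)$ in case (B). A ray that comes within
$K\ell$ of an edge spends a time of at least $K\ell$ within $2K\ell$ of it,
and that region has volume $O(\ell^2)$. As $m$ is invariant on $\cN$, such
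rays have measure $O(\ell t)\to0$. The condition on the end points excludes a
measure $O(\ell)$. Exhausting the directions by compact sets, we obtain
\begin{equation}
\int_\cN\rmd m\;\|(E-1)\psi_z\|\to0
\label{frozen}
\end{equation}
for $1\le t\le h^{-a}$ and $\delta t\to0$. Since $E$ is unitary,
Eq.~(\ref{trace}) gives $X(0)\ge w-(1-w)-o(1)$. This is Eq.~(\ref{floor}).

For the converting rays we use case (A), with $\delta=\Lambda h$. Let $v_m$ be
the velocity on leg $m$. Differentiating the dispersion relation at fixed
$k^{(0)}$ shows that $v_m\cdot\partial_qk^{(m)}-\partial_q\omega$ equals
$-\omega/q$ on P legs and vanishes on S legs. By Eq.~(\ref{phase}),
$q\,\partial_q\Phi_\gamma=-\omega t_P$ at the center of the packet. On the
support of $G$, and for $|x-x_\gamma(t)|\le\ell$, the perturbed phase is
therefore
\begin{equation}
\Phi_\gamma'=\Phi_\gamma-\Lambda y\,t_P+O(\ell).
\end{equation}
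Moreover, $M_\gamma$ and $x_\gamma(t)$ change by $O(h)$. The resulting error
is $O(\ell\sigma^{-3/2})$ pointwise, and $O(\ell^{5/2}\sigma^{-3/2})$ in norm.
It vanishes because $a'>1/5$. Thus
\begin{equation}
\psi_\gamma'=e^{-i\Lambda y t_P}\psi_\gamma+o(1).
\label{dephase}
\end{equation}

Packets that end at different points, or with different wave vectors, are
orthogonal in the limit. In the cuboid, however, many paths end at the same
point with the same wave vector. We show that such paths have the same $t_P$.
Let $k$ now be the P wave vector of the family, and $\tilde x$ the unfolded
end point. Let $d_j$ be the distance covered along axis $j$ as an S$_j$ wave.
Then
\begin{align}
\Phi_\gamma&=k\cdot(\tilde x-x_0)+\sum_j(\kappa_j-k_j)\,d_j-\omega t,
\nonumber\\
t_P&=t-\omega\sum_j d_j/\kappa_j .
\end{align}
An S$_j$ wave is created and destroyed only on $j$-faces. For two paths that
meet, $\tilde x_j$ therefore differs by $2m_jL_j$ and $d_j$ by $l_jL_j$, with
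integers $m_j$, $l_j$. Each phase vanishes on its own ray, because
$k^{(m)}\cdot v_m=\omega$. Hence
\begin{equation}
\sum_jL_j\left[(2m_j-l_j)k_j+l_j\kappa_j\right]=0 .
\label{reson}
\end{equation}
The left side is homogeneous, and analytic on the sphere $|k|=1$. Suppose it
vanishes identically. Its odd parts give $2m_j=l_j$. In the remainder we put
$k_3^2=1-k_1^2-k_2^2$ and take the mixed derivative with respect to $k_1^2$
and $k_2^2$. This gives $l_3=0$, and likewise $l_1=l_2=0$. For every nonzero
set of integers, Eq.~(\ref{reson}) therefore holds only on a null set of
directions. Outside the union of these sets, paths that meet, at any time,
have the same phase function and the same $t_P$.

We call a class of paths that coincide at time $t$ a beam. Its amplitude $A$
is the sum over its paths of the products of flux-normalized reflection
matrices, applied to the initial polarization. The squared norm of its packet
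tends to $|A|^2$. Indeed, the Jacobian of $k^{(0)}\mapsto k^{(n)}$ is a
product of ratios of normal velocities, which is just the flux normalization.
We define $\mu_t$ by assigning the weight $|A|^2$ to the $t_P$ of each beam,
and averaging over $z$ with $m$. Neither $A$ nor $t_P$ depends on $y$.
Equations~(\ref{prop}), (\ref{filter}), (\ref{trace}) and (\ref{dephase}) now
give Eq.~(\ref{law}).

\paragraph*{Long times}
The set $\cN$ contributes the weight $w$ at $t_P=0$. To prove
Eq.~(\ref{escape}), we must exclude that interference or polarization keeps
any part of a converting family in the S state. Fix $z\notin\cN$, and let
$Q(t)$ be the total weight of the beams with $t_P\le M$. Reflections conserve
weight, and $t_P$ never decreases, so $Q$ is non-increasing. Also,
$\sum|A|^2\min(t_P,M+1)$ is bounded by $M+1$, and its rate of change is the
weight of the P beams with $t_P<M+1$. Thus
\begin{equation}
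\int_0^\infty\rmd t\sum_{{\rm P},\;t_P<M+1}|A|^2\le M+1 .
\label{flux}
\end{equation}
We shall bound the S amplitudes by the P amplitudes in this sum.

A line is the entire trajectory of an S$_i$ ray, continued without conversion.
Its nodes are its crossings of $i$-faces, and a stretch is the part between
two successive nodes. At each node, one P segment arrives from a neighboring
face and one leaves. Parts not reached by any path have amplitude zero. By the
preceding result, $t_P$ has a single value on a line and at its nodes.

The positions of successive nodes in the face follow a translation of a
two-dimensional torus. Excluding a further null set of $z$, we may assume that
all orbits of these translations are dense, that $r\bar r\ne0$ at the nodes,
and that no line or P segment meets an edge. Equation~(\ref{node}) gives
\begin{equation}
V_{\rm out}=rV_{\rm in}+\bar rP_{\rm in},\qquad
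V_{\rm in}=rV_{\rm out}+\bar rP_{\rm out},
\label{two}
\end{equation}
while the SH amplitude passes a node unchanged.

Along a stretch, the total reflections at the other faces transform the
polarization by a unitary matrix $U$. Move the stretch parallel to itself,
such that its end point crosses a $j$-face, $j\neq i$, at a generic point.
This replaces $U$ by $U_jU$, where $U_j$ has the distinct eigenvalues $1$ and
$r$. Let $n$ be the direction of the line and $b_i$ the unit vector along axis
$i$. The SH direction $n\times b_i$ at the nodes is neither parallel nor
perpendicular to $n\times b_j$, since $n_1n_2n_3\ne0$. So it is not an
eigenvector of $U_j$, and at least one of $U$ and $U_jU$ has a nonzero element
$U_{VH}$ from SH to SV.

There is thus an open disc on the torus whose stretches share such a matrix,
and whose end points stay a positive distance from the edges. We call these
stretches mixing. Since all orbits are dense and the torus is compact, there
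is a number $N$ such that any $N$ successive stretches on any line include a
mixing one.

Call a P segment long if it lasts at least a time $\tau_1\le1$. We choose
$\tau_1$ so small that the four P segments at the ends of a mixing stretch are
long. By Eq.~(\ref{two}), their amplitudes determine the SV amplitude at both
ends of the stretch. Since $U_{VH}\ne0$, they also determine the SH amplitude.
The amplitude on a mixing stretch is therefore bounded by a constant times the
sum of four long P amplitudes.

This bound can be carried across any node with at least one long P segment,
in either direction, by one of the two relations~(\ref{two}). If both segments
at a node are short and $2q\tau_1<\min_jL_j$, the P ray crosses faces of all
three kinds in succession. The node then lies within $2q\tau_1$ of a corner.
The torus translation has no periodic orbit. For small $\tau_1$, two such
nodes on one line are therefore more than $2N+4$ nodes apart. From any
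stretch, we can thus reach a mixing one within $N$ steps, forward or backward,
without passing such a node.

It follows that there are constants $C$ and $t_0$ with the following property.
For $t>t_0$, the weight on a line is at most $C$ times the sum of $|A|^2$ over
the long P segments attached to it between the times $t-t_0$ and $t+t_0$. We
sum over the lines with $t_P\le M$. Each segment is attached to at most two
lines. By Eq.~(\ref{flux}), the sum of $|A|^2$ over all the long segments
concerned, at all times, is at most $(M+1)/\tau_1$. The S part of $Q(t)$ is
thus bounded by the tail of a convergent series, and tends to zero. The P part
is integrable in time, and $Q$ is monotonic. Hence $Q(t)\to0$, and dominated
convergence in $z$ gives Eq.~(\ref{escape}).

Now put $\chi(\zeta)=\la\cos y\zeta\ra$, which satisfies $\chi\le\chi(0)=1$
and vanishes at infinity. By Eq.~(\ref{escape}), the right side of
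Eq.~(\ref{law}) tends to $w\chi(\zeta)$ as $t\to\infty$, uniformly on each
interval $|\zeta|\le\zeta_0$. This proves Eq.~(\ref{plateau0}). Outside that
interval it is at most $1-w+w\sup_{|\zeta|>\zeta_0}|\chi|$. Letting
$\zeta_0\to\infty$ proves Eq.~(\ref{plateau}).

\paragraph*{Level velocities}
Equation~(\ref{quad}) requires no control of the converting rays. The mean
level velocity is fixed by Weyl's law, whereas the states in $\cN$ do not
move, and this mismatch forces a spread. The argument is of the type
introduced by Mazur, and applied to fidelity by Prosen~\cite{Mazur}.

Let $u_n,\omega_n$ and $u_m',\omega_m'$ be the modes and frequencies of
$\Omega$ and $\Omega'$. Put $c_{mn}=\la u_m'|u_n\ra$, $g=q'^2-q^2$ and
$p_n=q^2\|\dv u_n\|^2/\omega_n^2$. Then
$E_{nn}=\sum_m|c_{mn}|^2e^{-i(\omega_m'-\omega_n)t}$. Let $M_1$ and $M_2$ be
the first two moments of $\omega'_m-\omega_n$ with the weights $|c_{mn}|^2$.
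Equation~(\ref{form}) gives
\begin{align}
(\omega_m'^2-\omega_n^2)\,c_{mn}&=g\,\la\dv u_m'|\dv u_n\ra ,\nonumber\\
2\omega_nM_1+M_2&=g\,\|\dv u_n\|^2 .
\end{align}
It also shows that $\dv\Omega'^{-1}$ has norm at most $(q^2-4/3)^{-1/2}$.
Rigid motions have no divergence and do not contribute. Dividing the first
relation by $\omega_m'+\omega_n\ge\omega_m'$, we get
$M_2\le g^2\|\dv u_n\|^2/(q^2-4/3)$. Up to factors $1+O(\delta)$, this means
\begin{equation}
M_2\le2\Gamma\delta^2p_n\omega_n^2,\qquad M_1=\delta\,p_n\omega_n .
\end{equation}
With $y_n=h\omega_n$ in the band and $s$ fixed, Taylor's formula yields
\begin{equation}
|E_{nn}-1+is\,y_np_n|\le\Gamma s^2y_n^2\,p_n+O(\delta).
\label{taylor}
\end{equation}

To average $p_n$ we use convexity. For small $g$ of either sign,
\begin{align}
\tr e^{-\beta\Omega'^2}&\ge\sum_n e^{-\beta\|\Omega'u_n\|^2}\nonumber\\
&\ge\sum_ne^{-\beta\omega_n^2}\left(1-\beta g\,p_n\omega_n^2/q^2\right).
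\end{align}
By Weyl's law, $\tr e^{-\beta\Omega^2}\sim V(2+q^{-3})(4\pi\beta)^{-3/2}$. We
let $\beta\to0$, and then $g\to0$ from both sides. The result is
\begin{equation}
\beta\sum_np_n\omega_n^2e^{-\beta\omega_n^2}\sim
\tfrac32\,Vq^{-3}(4\pi\beta)^{-3/2},
\end{equation}
which is $p$ times the same sum without $p_n$. Karamata's Tauberian theorem
then gives $\sum_n\rho_{nn}\,p_ny_n^j\to p\la y^j\ra$. The real part of
Eq.~(\ref{taylor}) now implies $1-X(0)\le\Gamma ps^2+o(1)$, which is the upper
bound in Eq.~(\ref{quad}).

For the lower bound, write $E_z=\la\psi_z|E|\psi_z\ra$ and
$Y=E-e^{-i\eps\Omega t}$. By Eqs.~(\ref{filter}) and (\ref{trace}), uniformly
in $|\zeta|\le2s$,
\begin{equation}
2(1-X)=\tr\rho\,Y^\dagger Y\ge\int\!\rmd m\,|E_z-e^{-i\zeta y}|^2-o(1).
\label{dist}
\end{equation}
Consider the function $\theta(z)=y\,[w-1_\cN(z)]$, where $1_\cN$ is the
indicator function of $\cN$. It is orthogonal to every function of $y$, and
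$\int\rmd m\,\theta^2=w(1-w)$. Since $\delta t=sh\to0$, we may use
Eq.~(\ref{frozen}) to find
\begin{align}
\int\rmd m\,\theta\,(E_z-e^{-i\zeta y})&=\int\rmd m\,\theta\,(E_z-1)
\nonumber\\
&=w\,\tr[\rho\,h\Omega\,(E-1)]+o(1).
\end{align}
By Eq.~(\ref{taylor}), the modulus of this expression is at least
$wps\,(1-\Gamma\la y^3\ra s)-o(1)$. The Cauchy-Schwarz inequality and
Eq.~(\ref{dist}) complete the proof of Eq.~(\ref{quad}).

Equations~(\ref{floor}) and (\ref{quad}) extend to a right prism over any
convex polygon, with $w=(1-p)(n_c-1/q)$. If the axis is along $x_3$, the S
rays with $1/q<|n_3|<n_c$ form an invariant set and are totally reflected at
all faces. They take the place of $\cN$. The coefficient~(\ref{refl}) is
smooth up to grazing incidence on the side walls. The mean number of
reflections is $O(t)$, so by Markov's inequality the number is $O(t)$ outside
a set of arbitrarily small measure. The rest of the derivation is unchanged.

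\paragraph*{Transducers}
Finally, consider the scattering fidelity of the cuboid for a pulsed point
source in its interior. We sum the correlation functions over the position and
orientation of the receiver. We average the source position with a weight
$\eta^2$, where $\eta$ is smooth and vanishes near the surface, and we average
its orientation isotropically. Let $\mathsf{F}$ be the operator that turns a
source density into a force density. It is the identity for a point force, the
curl for a torque, and the gradient for a center of dilatation. With
$J=\phi(h\Omega)\,\mathsf{F}\,\eta$, the scattering fidelity at $\eps=0$ is
\begin{equation}
f_{\mathsf{F}}(t)=\frac{\tr J^\dagger EJ'}
{\sqrt{\tr J^\dagger J\;\tr J'^\dagger J'}} .
\end{equation}
By the finite speed of propagation, $\phi(h\Omega)$ in $J$ may be replaced by
its free-space form, a Fourier multiplier. Hence $J'-J$ has relative
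Hilbert-Schmidt norm $O(\delta)$. Up to a relative error $o(1)$, $J$ maps a
wave packet to a multiple of one of the states~(\ref{packet}).
Equation~(\ref{trace}) therefore holds for $f_{\mathsf{F}}$, with $m$
reweighted by $\eta^2(x_0)$ and by the radiation strength of the source.

The new measure has a density with respect to $m$, and is isotropic. Since
$Q(t)\to0$ for almost every $z\notin\cN$, the limit of $f_{\mathsf{F}}$ is the
weight that the source gives to $\cN$. A torque emits only S waves, and a
center of dilatation only P waves. This gives the values in Tab.~I. Thus the
scattering fidelity of the cuboid differs in general from the standard
fidelity amplitude, even at vanishing coupling.

\begin{table}
\begin{tabular}{l|cc}
 & limit & aluminum\\
\hline
standard fidelity amplitude & $w$ & 0.570\\
point force & $w$ & 0.570\\
torque & $3n_c-2$ & 0.605\\
center of dilatation & $0$ & 0\\
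RMT, Eq.~(\ref{rmt}) & $0$ & 0
\end{tabular}
\caption{Rectangle: Limits of the fidelity amplitude and of the scattering
fidelity for three types of source, for $h\to0$ followed by $t\to\infty$. The
first four rows refer to $\eps=0$.}
\end{table}

In summary, the questions raised by GSW for the cuboid have negative answers
in the high-frequency golden rule regime. The rays are not ergodic, the
scattering fidelity depends on the source, and the fidelity amplitude does not
follow RMT. The distortion starts quadratically, and for aluminum it saturates
at a value fixed by the Poisson ratio alone.

These results do not contradict the fits in~\cite{GSW}, and they do not yield
the factor $2.7$. For a $10\,$cm block at $800\,$kHz we have $1/h\approx160$,
so $h^{-1/3}$ corresponds to about five transits. The fitted data begin at
$20\,$msec, after some $600$ transits, and rise well above $0.562$. What we
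can conclude is that reflection and mode conversion at the faces, with all
interference included, do not produce the RMT law. The observed agreement must
involve something absent from our limit, such as diffraction at the edges,
transducers on the surface, or imperfections of the sample. The behavior near
the Heisenberg time remains open, as does the limit of $D$ for $w<1/2$.

A test of the plateau would need a precisely machined cuboid, higher
frequencies, larger temperature steps and earlier times than those of LW. One
signature would be that the optimal stretch settles at its value for pure
shear waves, instead of the equipartition average over both wave types.

\end{document}
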